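\documentclass[11pt]{amsart}
\usepackage{amssymb,amsfonts}

\def\gbar{{\bar g}}
\def\res{{\text{Res}}}
\def\n{{\mathcal N}}
\def\A{{\mathbb A}}
\def\T{{\mathbb T}}
\def\Q{{\mathbb Q}}
\def\Z{{\mathbb Z}}
\def\Nss{{\mathfrak N^{ss}}}
\def\eps{\epsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\begin{document}

\title[Intersections on the moduli space of stable bundles]{Split bundles and intersections on the moduli space of stable bundles of arbitrary degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the residue formula for intersection numbers on the moduli space of stable bundles over a curve to every rank $r$ and degree $d$. When $r$ and $d$ have a common factor, this space is not compact. We determine which tautological classes have compact support, and we construct one which enters the formula as a differential operator with constant coefficients. In large genus it is, up to scale, the only such class of smallest degree. The tautological ring then ends with a one-dimensional piece in an explicit codimension, equal to $3r(r-1)2^{r-3}$ for trivial determinant. The ring satisfies Poincar\'e duality in rank $2$. It does not when $r\geq 3$, $\gcd(r,d)>1$ and the genus is at least $r^2$.
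\end{abstract}

\maketitle

\section{Introduction}

Let $\n$ be the moduli space of stable bundles of rank $r$ and fixed determinant of degree $d$ on a curve. If $r$ and $d$ are coprime, $\n$ is projective and its intersection numbers are iterated residues. Otherwise $\n$ is still smooth and still carries the tautological classes, but only classes with compact support can be integrated over it. In this paper we identify these classes and obtain a residue formula on $\n$ for all $r$ and $d$. We then use them to find the top degree of the tautological ring in large genus.

In the coprime case, the intersection numbers were computed by Thaddeus in rank $2$ \cite{T1}. In higher rank they were predicted by Witten \cite{W} and established by Jeffrey and Kirwan \cite{JK}. Meinrenken treated other groups and parabolic structures \cite{Me}. Marian and Oprea derived the intersections of Verlinde type from counts of maps to Grassmannians, and their statement \cite[Theorem 1]{MO} is the one we generalize. In the non-coprime case, the known formulas concern a substitute for $\n$. Jeffrey, Kiem, Kirwan and Woolf computed the pairings in the intersection cohomology of the singular compactification and on a partial desingularization \cite{JKKW}; see also \cite{K} for rank $2$ and \cite{FT} for degree $0$. Bu evaluated Joyce's invariants \cite{Bu}. The resulting ways of integrating over semistable bundles are compared by Bu and Kiem \cite{BK}.

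Our aim is the intersection theory of $\n$ itself. The model is Faber's picture of the moduli space of smooth curves \cite{F}. There, the class $\lambda_g\lambda_{g-1}$ vanishes on the boundary, and integration against it identifies the top piece of the tautological ring with $\Q$. Faber also conjectured Poincar\'e duality, which Pixton has recently disproved \cite{P}. We construct the analogue of $\lambda_g\lambda_{g-1}$ for $\n$ and study the same questions.\\

Fix a smooth complex projective curve $C$ of genus $g\geq2$, a rank $r\geq 2$, and a line bundle $\Lambda$ of any degree $d$. We put $\gbar=g-1$ and $n=\dim\n=(r^2-1)\gbar$. Cohomology has rational coefficients. Let $\mathfrak N$ be the stack of rank $r$ bundles $V$ with an isomorphism $\det V\cong\Lambda$. Let $\Nss$ be its semistable locus, and $\overline\n\supset\n$ the projective moduli space of semistable bundles.

For any quantities $u_1,\ldots,u_r$ we write $\bar u_i=u_i-\frac1r(u_1+\ldots+u_r)$. Let $1,\delta_1,\ldots,\delta_{2g},\omega$ be a symplectic basis of $H^\star(C)$, and let $s_k$ be the elementary symmetric functions. Taking for $u_i$ the Chern roots of the universal bundle $\mathcal V$, we get the tautological classes
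\begin{equation}\label{taut}
s_k(\bar u_1,\ldots,\bar u_r)=\bar a_k+\sum_{j=1}^{2g}\bar b_k^j\,\delta_j+\bar f_k\,\omega,\qquad 2\leq k\leq r.
\end{equation}
By Atiyah and Bott \cite{AB}, $H^\star(\mathfrak N)$ is the free graded-commutative algebra $\A$ on these classes, and it surjects onto $H^\star(\Nss)$. The {\it tautological ring} $R^\star$ is the image of $\A$ in $H^\star(\n)$. We say that a class {\it has compact support} if its restriction to $\Nss$ lies in the image $K^\star$ of
$$j_!:H^\star_c(\n)\to H^\star(\overline\n)\to H^\star(\Nss).$$
Its integral over $\n$ is defined by choosing a preimage. We will see that the choice does not matter. Superscripts on $\A$, $R$ and $K$ denote cohomological degree.

We describe classes by their values on sums of line bundles. Let $J$ be the Jacobian. On the $i^{\text{th}}$ factor of $J^r$, let $\zeta_i^j$ be the standard generators of $H^1$ and $\theta_i=\sum_{j\leq g}\zeta_i^j\zeta_i^{j+g}$ the theta class. Let $x_i$ and $\mu_i$ be variables of degrees $2$ and $0$, and substitute
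\begin{equation}\label{roots}
u_i=x_i+\sum_j\zeta_i^j\,\delta_j-\mu_i\,\omega
\end{equation}
in \eqref{taut}. As we check in Section \ref{split}, this embeds $\A$ in $\T=H^\star(J^r)[x,\mu]$.

Call an integer $0<k<r$ {\it admissible} if $r$ divides $kd$. Let $\mathcal S$ be the set of subsets of $\{1,\ldots,r-1\}$ of admissible size, and set
$$\nu=\sum_{k\text{ admissible}}\binom{r-2}{k-1},\qquad c=3\nu\binom r2 .$$
With $\Delta(x)=\prod_{i<j}(x_i-x_j)$ and $\bar\mu_S=\sum_{i\in S}\bar\mu_i$, we define
\begin{equation}\label{epsilon}
\eps=\Delta(x)^{3\nu}\prod_{S\in\mathcal S}\bar\mu_S\ \in\ \T .
\end{equation}

To state the formula, take variables $\mathsf X_1,\ldots,\mathsf X_r$ with sum zero, let $\mathsf Y_i=\mathsf X_i-\mathsf X_{i+1}$, and put
$$\mathsf T=\prod_{i=1}^{r-1}\frac{\exp\left(\left\{\frac{id}{r}\right\}\mathsf Y_i\right)}{e^{\mathsf Y_i}-1},\qquad
\partial_i=\frac{\partial}{\partial\mathsf Y_i}-\frac{\partial}{\partial\mathsf Y_{i-1}},\qquad
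\partial_S=\sum_{i\in S}\partial_i .$$
The fractional parts lie in $[0,1)$, and derivatives in $\mathsf Y_0$ or $\mathsf Y_r$ are omitted. We abbreviate $\res=\res_{\mathsf Y_1=0}\ldots\res_{\mathsf Y_{r-1}=0}$, the residue in $\mathsf Y_{r-1}$ being taken first, and
$$\mathsf u=(-1)^{\gbar\binom r2+(r-1)(d-1)}.$$

\begin{theorem}\label{main}
For all $g$, $r$ and $d$, the element $\eps$ belongs to $\A^{2c}$ and has compact support. For every polynomial $\mathsf P$,
\begin{equation}\label{mainformula}
\int_\n\eps\,\exp(\bar f_2)\,\mathsf P(\bar a_2,\ldots,\bar a_r)
=\mathsf u\,r^{\gbar}\,\res\left[\frac{\mathsf P(s_2(\mathsf X),\ldots,s_r(\mathsf X))}{\Delta(\mathsf X)^{2\gbar-3\nu}}\Big(\prod_{S\in\mathcal S}\partial_S\Big)\mathsf T\right].
\end{equation}
\end{theorem}

If $r$ and $d$ are coprime, then $\mathcal S$ is empty, $\eps=1$ and $(r-1)(d-1)$ is even, so \eqref{mainformula} is the formula of Marian and Oprea. If $d=0$, then $c=3r(r-1)2^{r-3}$. In rank $2$ and even degree,
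\begin{equation}\label{ranktwo}
\eps=-4\bar a_2\bar f_2-2\gamma,\qquad \gamma=\sum_{j\leq g}\bar b_2^j\bar b_2^{j+g}.
\end{equation}
Up to a scalar, this is a class used by Zagier \cite{Z} and by Kiem \cite{K}.

Theorem \ref{main} rests on a description of all classes with compact support. For $\kappa\in\T$, let
$$\widehat\kappa(x,\mu)=\int_{J^r}\kappa\,\exp(\theta_1+\ldots+\theta_r).$$
We obtain an operator $\widehat\kappa(\mathsf X,\partial)$ by writing the $\mu$'s to the right of the $x$'s and substituting.

\begin{theorem}\label{duality}
The following statements hold for all $g$, $r$ and $d$.
\begin{itemize}
\item[(i)] A class has compact support if and only if it vanishes on the stacks of direct sums $V'\oplus V''$ of two nonzero semistable bundles of slope $d/r$.
\item[(ii)] Integration is well defined on $K^\star$, and gives perfect pairings $K^m\times R^{2n-m}\to\Q$.
\item[(iii)] If $\kappa\in\A$ has compact support, then
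\begin{equation}\label{general}
\int_\n\kappa\,\exp(\bar f_2)=\mathsf u\,r^{\gbar}\,\res\left[\Delta(\mathsf X)^{-2\gbar}\,\widehat\kappa(\mathsf X,\partial)\,\mathsf T\right].
\end{equation}
\end{itemize}
\end{theorem}

Part (iii) is deduced from a version of Witten's formula for parabolic bundles. Formulas of that kind are known \cite{JK, Me, JKKW, Bu}, and we prove one only to have it in the exact form required. Our contributions are the class $\eps$, the characterization and duality in (i) and (ii), and the next two theorems.

Although the degree of $\eps$ grows exponentially with $r$, in large genus no class of smaller degree can replace it.

\begin{theorem}\label{socle}
For $m<2g$, multiplication by $\eps$ is an isomorphism $\A^{m-2c}\to K^m$. Consequently, if $g>c$, then
\begin{itemize}
\item[(i)] $R^k=0$ for $k>2(n-c)$;
\item[(ii)] $\alpha\mapsto\int_\n\eps\,\alpha$ is an isomorphism $R^{2(n-c)}\to\Q$;
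\item[(iii)] the product $R^k\times R^{2(n-c)-k}\to R^{2(n-c)}$ is a perfect pairing for $k<2(g-c)$.
\end{itemize}
\end{theorem}

For example, in rank $3$, degree $0$ and genus at least $19$, the tautological ring stops exactly $18$ complex degrees short of $\dim\n$. One may ask whether (iii) holds for all $k$. We call $R^\star$ {\it Gorenstein} if its top piece is one-dimensional and all products into that piece are perfect pairings. This always holds in the coprime case.

\begin{theorem}\label{gorenstein}
Assume $\gcd(r,d)>1$.
\begin{itemize}
\item[(i)] If $r=2$, then for every $g\geq2$ the ideal $K^\star$ is generated by $\eps$, and $R^\star$ is Gorenstein with top degree $2(3g-6)$.
\item[(ii)] If $r\geq3$ and $g\geq r^2$, then $R^\star$ is not Gorenstein.
\end{itemize}
\end{theorem}

Some bound on the genus is needed in Theorem \ref{socle}(i), since $c$ can exceed $n$. For $r\geq3$ and $\gcd(r,d)>1$, we do not determine the top degree of $R^\star$ when $g\leq c$, nor whether $R^\star$ is Gorenstein when $g<r^2$.\\

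Section \ref{split} constructs $\eps$ and proves the first two parts of Theorem \ref{duality}, using bundles with a large number of sections. Section \ref{residues} expresses intersections on parabolic moduli spaces as residues. In Section \ref{small} we specialize to small weights and obtain \eqref{mainformula} and \eqref{general}. Theorems \ref{socle} and \ref{gorenstein} are proved in Section \ref{vanishing}.

\section{Compactly supported classes through split bundles}\label{split}

\subsection{The class $\eps$}
For a polynomial $p$ with partial derivatives $p_i$, Taylor's formula applied to \eqref{roots} gives
\begin{equation}\label{taylor}
p(u)=p(x)+\sum_{i,j}p_i(x)\,\zeta_i^j\,\delta_j-\Big(\sum_ip_i(x)\,\mu_i+\text{terms quadratic in }\zeta\Big)\omega .
\end{equation}
The Jacobian determinant of $s_1,\ldots,s_r$, or of the first $r$ power sums, is a nonzero multiple of $\Delta$. After inverting $\Delta$ we can therefore solve for the $\zeta$'s and then for the $\mu$'s. Thus the $\delta_j$- and $\omega$-components of these $r$ functions freely generate $\T[1/\Delta]$ over $\Q[x][1/\Delta]$.

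The same argument applies to the subalgebra $\bar\T$ generated by $\bar x,\bar\zeta,\bar\mu$. It shows that $\A$ embeds in $\bar\T$, and that $\A[\bar x]$ is a free $\Q[\bar x]$-module on the monomials in the $\bar b$'s and $\bar f$'s. Moreover,
\begin{equation}\label{localized}
\A[\bar x][1/\Delta]=\bar\T[1/\Delta],\qquad \A[\bar x]^{S_r}=\A .
\end{equation}

To solve for $\bar\mu_i$ explicitly, write
$$\prod_i(v-\bar u_i)=\mathsf A(v)+\sum_j\mathsf B^j(v)\,\delta_j+\mathsf F(v)\,\omega,\qquad \Gamma(v)=\sum_{j\leq g}\mathsf B^j(v)\mathsf B^{j+g}(v).$$
For $k\geq 2$, the coefficients of $v^{r-k}$ in $\mathsf A,\mathsf B^j,\mathsf F$ are $(-1)^k$ times $\bar a_k,\bar b_k^j,\bar f_k$. We take logarithms, compare the $\omega$-components, and take the residue at $\bar x_i$:
\begin{equation}\label{mu}
\bar\mu_i=\res_{v=\bar x_i}\left(\frac{\mathsf F}{\mathsf A}+\frac{\Gamma}{\mathsf A^2}\right)
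=\left(\frac{\mathsf F}{\mathsf A'}+\frac{\Gamma'}{(\mathsf A')^2}-\frac{\Gamma\,\mathsf A''}{(\mathsf A')^3}\right)(\bar x_i).
\end{equation}
For $r=2$ this yields \eqref{ranktwo}.

\begin{lemma}\label{polynomial}
For every subset $S\subset\{1,\ldots,r\}$, the element
$$\xi_S=\bar\mu_S\prod_{i\in S,\,j\notin S}(x_i-x_j)^3$$
lies in $\A[\bar x]$. We have $\eps=\pm\prod_{S\in\mathcal S}\xi_S$, and $\eps\in\A^{2c}$.
\end{lemma}

\noindent{\bf Proof.} Expand $\bar\mu_S$ in monomials in the $\bar b$'s and $\bar f$'s. By \eqref{mu}, the coefficients are rational functions of $\bar x$ with poles of order at most $3$ along the diagonals. They are also integrals over a contour which separates the $\bar x_i$ with $i\in S$ from the other roots. Hence they are regular along $x_i=x_j$ unless $S$ contains exactly one of $i,j$, in which case we say that $S$ {\it separates} $i$ and $j$. This proves the first claim.

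The set $\mathcal S$ contains one part of each unordered partition of $\{1,\ldots,r\}$ into two parts of admissible size. Exactly $\nu$ of these partitions separate a given pair $i,j$, which gives the product formula.

Since $\bar\mu_{S^c}=-\bar\mu_S$, another choice of parts changes $\prod\bar\mu_S$ only by a sign. Choose the part containing $i$ in each partition. The transposition $(ij)$ fixes the factors which do not separate $i$ and $j$. It permutes the other $\nu$ factors and changes the sign of each. It also multiplies $\Delta^{3\nu}$ by $(-1)^\nu$. So $\eps$ is symmetric, and lies in $\A$ by \eqref{localized}.\qed\\

For admissible $k$, let $\mathfrak L_k$ be the stack of pairs $(V',V'')$ of bundles of ranks $k$ and $r-k$, both of slope $d/r$, with an isomorphism $\det V'\otimes\det V''\cong\Lambda$. Direct sum maps it to $\mathfrak N$. Let $\mathfrak L_k^{ss}$ be the locus where both bundles are semistable.

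\begin{lemma}\label{levi}
Let $S$ have admissible size $k$. A class $\kappa\in\A$ vanishes on $\mathfrak L_k$ if and only if it is divisible by $\bar\mu_S$ in $\bar\T$.
\end{lemma}

\noindent{\bf Proof.} Let $\mathbb B\subset\T$ be generated by the K\"unneth components of the elementary symmetric functions of $(u_i)_{i\in S}$ and of $(u_i)_{i\notin S}$. By \eqref{taylor} these generators are free. Evaluation on the two universal bundles therefore defines a map $\mathbb B\to H^\star(\mathfrak L_k)$ extending the one on $\A$. The element $\bar\mu_S$ is a linear combination of the two generators of degree $0$, and it maps to $kd/r-\deg V'=0$.

The generators other than the symmetric functions of the $x$'s freely generate $\T[1/\Delta]$ over $\Q[x][1/\Delta]$. Hence $\mathbb B/(\bar\mu_S)\to\T/(\bar\mu_S)$ is injective, and divisibility implies vanishing.

Conversely, restrict $\kappa$ to the stack of sums of line bundles of degrees $d_1,\ldots,d_r$ with product $\Lambda$. Its cohomology is the subalgebra of $\bar\T$ generated by $\bar x$ and $\bar\zeta$, and the restriction sets $\bar\mu_i=d/r-d_i$. If $\kappa$ vanishes on $\mathfrak L_k$, then it vanishes at all such points with $\bar\mu_S=0$. These points are Zariski dense in the hyperplane $\bar\mu_S=0$.\qed

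\subsection{Bundles with many sections}
We now prove Theorem \ref{duality}(i) and (ii). We approximate $\Nss$ by smooth projective varieties, a device also used in \cite{MR}. In the coprime case these are the projective bundles of \cite{MO}, with determinant fixed.

After tensoring with a line bundle, we may assume $d>2r\gbar$. Then $\mathcal H=pr_\star\mathcal V$ is a vector bundle on $\Nss$. Let $\mathbb P=\mathbb P(\mathcal H^N)$, with hyperplane class $h$ and relative dimension $M$. Its points are pairs $(V,\phi:\mathcal O^N\to V)$, with $\phi\neq0$ taken up to scale.

Consider the open substack where the image of $\phi$ lies in no proper subbundle of slope $d/r$. This condition is the stability of the pair $V^\vee\to\mathcal O^N$ for a small positive parameter. By the construction of Huybrechts and Lehn \cite{HL}, such pairs have a fine projective moduli space $X$. The open substack is a gerbe over $X$ for the group of $r^{\text{th}}$ roots of unity. So $X$ is smooth, and we may identify the cohomology of the two. The map $\pi:X\to\overline\n$ restricts to a $\mathbb P^M$-fibration $X^\circ\to\n$.

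We claim that the restriction
\begin{equation}\label{approx}
H^\star(\mathbb P)=\bigoplus_{i=0}^MH^\star(\Nss)\,h^i\longrightarrow H^\star(X)
\end{equation}
is surjective, and injective in degrees below $2N$. For surjectivity, take the closure of the diagonal of $X$ in $X\times\mathbb P$ and restrict the K\"unneth decomposition of its class to $X\times X$. The second factors span $H^\star(X)$, and they come from $\mathbb P$. For injectivity, note that the stack of pairs $V'\subset V$ of equal slope has dimension at most $\dim\mathfrak N$. Asking that $\phi$ factor through $V'$ imposes $N\chi(V/V')\geq N$ conditions. Thus the complement of our open substack has codimension at least $N$.

We take $N$ large compared to all degrees under consideration. For $\tilde\kappa\in H^\star_c(\n)$, the image of $j_!\tilde\kappa$ in $H^\star(X)$ is the extension by zero of $\pi^\star\tilde\kappa$. By \eqref{approx}, it follows that $j_!(\tilde\kappa)\,\alpha=j_!(\tilde\kappa\,\alpha)$ for $\alpha\in\A$. It also follows that
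\begin{equation}\label{transfer}
\int_Xj_!(\tilde\kappa)\,\alpha\,h^i=\int_\n\tilde\kappa\,\alpha\,\pi_\star(h^i).
\end{equation}
Here $\pi_\star(h^i)$ is a Segre class of $\mathcal H^N$, so it lies in $R^\star$, and $\pi_\star(h^M)=1$.

Taking $i=M$ shows that $\int_\n\tilde\kappa\,\alpha$ depends only on $j_!\tilde\kappa$. Suppose this integral vanishes for all $\alpha\in R^\star$. Then \eqref{transfer}, the surjectivity of \eqref{approx} and Poincar\'e duality on $X$ show that $j_!\tilde\kappa$ vanishes on $X$, hence on $\Nss$. In the other direction, every nonzero element of $R^\star$ pairs nontrivially with some $\tilde\kappa$, by Poincar\'e duality on $\n$. This proves (ii).

For (i), the stacks $\mathfrak L_k^{ss}$ map to $\overline\n\setminus\n$, so every class in $K^\star$ vanishes on them. Conversely, suppose that $\kappa\in H^m(\Nss)$ vanishes on all $\mathfrak L_k^{ss}$, and let $Z=X\setminus X^\circ$. Consider the relative Quot scheme over $X$ of proper nonzero subsheaves $V'\subset V$ of slope $d/r$. It is projective with image $Z$, and at each of its points $V'$ and $V/V'$ are semistable bundles. Let $\widetilde Z$ be a resolution of its reduced components. Since $V$ and $V'\oplus V/V'$ have the same Chern classes, $\kappa$ vanishes on $\widetilde Z$.

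We now use a theorem of Deligne \cite[Proposition 8.2.7]{D}. Let $X$ be smooth, $Z\subset X$ proper, and $\widetilde Z\to Z$ a surjection from a smooth proper scheme. Then a class on $X$ which vanishes on $\widetilde Z$ vanishes on $Z$. Hence $\kappa$ comes from
$$H^m_c(X^\circ)=\bigoplus_{i=0}^MH^{m-2i}_c(\n)\,h^i .$$
We can thus write $\kappa=\sum_i j_!(\tilde\kappa_i)\,h^i$ on $X$. The injectivity of \eqref{approx} gives $\kappa=j_!\tilde\kappa_0$, which proves (i).

Together with Lemmas \ref{polynomial} and \ref{levi}, this shows that $\eps$ has compact support.

\section{Intersections on parabolic moduli spaces as residues}\label{residues}

We follow the strategy of Szenes and Trapeznikova \cite{ST} and of Moreira \cite{Mo}. The two sides of the formula are shown to have the same jumps across walls, and symmetry then forces their difference to vanish. In this section the determinant varies, $r\geq1$, and coefficients are complex.

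A {\it weight} is a vector $t\in\mathbb R^r$ for which $d=-\sum t_i$ is an integer. Write $t_S=\sum_{i\in S}t_i$. The {\it walls} are the hyperplanes $t_S\in\Z$, for $S$ proper and nonempty. We call $t$ {\it generic} if it lies on no wall and $t_i-t_j\notin\Z$ for $i\neq j$. We call it {\it narrow} if $|t_i-t_j|<1$ for all $i,j$.

Fix $p\in C$ and a generic narrow weight $t$. Consider bundles $V$ of degree $d$ with a full flag in $V_p$. Label the graded pieces $\ell_1,\ldots,\ell_r$ so that $t_i$ decreases from the smallest subspace to the last quotient. Stability means that $\deg V'+t_S<0$ for each proper subbundle $V'\neq0$, where $S$ records the jumps of the induced flag in $V'_p$. The stable objects have a smooth projective moduli space $\mathcal P_t$ \cite{MS}, which carries a universal bundle because the flags are full. The Euler class of the flag directions is
$$e_t=\prod_{t_i>t_j}(x_j-x_i)=\pm\Delta,\qquad x_i=c_1(\ell_i).$$

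Let $U$ be an annulus centered at $0$ inside the unit disc, and let $\mathcal O$ be the ring of holomorphic functions on $U^r$. Let $\mathbb D\subset\T\otimes_{\Q[x]}\mathcal O$ be the $\mathcal O$-algebra generated by the K\"unneth components of the symmetric polynomials in $u$. By \eqref{taylor}, it is freely generated by the odd components of the first $r$ power sums and by
$$\varphi_k=-\frac1{k+1}\int_C\sum_iu_i^{k+1}=\sum_i\left(x_i^k\mu_i+kx_i^{k-1}\theta_i\right),\qquad0\leq k<r.$$
Our integrands are the elements of $\mathbb M=\Delta^{-1}\,\mathbb D\,\exp(\varphi_1)$.

For $\alpha\in\mathbb M$ we can evaluate $e_t\alpha$ on $\mathcal Ve^z$. This means that we add $z\in U$ to all Chern roots, so that $x_i=c_1(\ell_i)+z$. We put
$$\mathsf I_t(\alpha)=(-1)^{(r-1)d}\oint dz\int_{\mathcal P_t}(e_t\alpha)(\mathcal Ve^z).$$
All contour integrals are over circles in $U$ centered at $0$, and include the factor $1/2\pi\sqrt{-1}$. Changing the universal bundle shifts $z$ by a nilpotent class, and so does not affect $\mathsf I_t$.

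Let $\tau_i$ be the automorphism $\mu_i\mapsto\mu_i+1$ of $\mathbb M$, and let $\mathbf 1_i$ be the $i^{\text{th}}$ basis vector of $\Z^r$. If $t_i$ is the smallest entry of $t$, the Hecke modification $V\mapsto\ker(V\to\ell_i)$ identifies $\mathcal P_t$ with $\mathcal P_{t+\mathbf 1_i}$. It subtracts $e^{x_i}\omega$ from $\text{ch}(\mathcal V)$, lowers $d$ by $1$, and multiplies $e_t$ by $(-1)^{r-1}$. Therefore
\begin{equation}\label{hecke}
\mathsf I_{t+\mathbf 1_i}=\mathsf I_t\circ\tau_i .
\end{equation}
Every $\Z^r$-orbit of generic weights contains narrow ones, and these are connected by such moves. So $\mathsf I_t$ extends uniquely to all generic $t$ in such a way that \eqref{hecke} holds for all $i$.

On the residue side, let $w=(w_1,\ldots,w_r)$ be an ordering of the indices. Define $m\in\Z^r$ and $\mathsf T^t_w$ by
$$m_{w_1}+\ldots+m_{w_k}=\lceil t_{w_1}+\ldots+t_{w_k}\rceil,\qquad
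\mathsf T^t_w=\frac{\exp(\sum_i m_ix_i)}{\prod_{k<r}\left(1-e^{x_{w_k}-x_{w_{k+1}}}\right)} .$$
For $\alpha=\beta\exp(\varphi_1)$, put
$$\mathsf W_t(\alpha)=\sum_w\oint_{|x_{w_1}|>\ldots>|x_{w_r}|}\ \prod_{i\neq j}(x_i-x_j)^{-\gbar}\ \widehat\beta\Big(x,\frac{\partial}{\partial x}\Big)\mathsf T^t_w\ dx_1\cdots dx_r .$$
Since $\mathsf T_w^{t+\mathbf 1_i}=e^{x_i}\mathsf T_w^t$, the functionals $\mathsf W_t$ also satisfy \eqref{hecke}.

\begin{proposition}\label{parabolic}
For every annulus $U$ and every generic weight $t$, we have $\mathsf I_t=\mathsf W_t$.
\end{proposition}

\noindent{\bf Proof.} For $r=1$, both sides equal $\oint\widehat\beta(x,-d)\,e^{-dx}\,dx$. We argue by induction on $r$. Fix $d$ and let $\mathsf E_t=\mathsf I_t-\mathsf W_t$. The first three steps show that $\mathsf E_t$ does not depend on $t$. By \eqref{hecke}, it suffices to study each crossing at a narrow weight.

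\vskip.05in
{\it Step 1: walls for $r\geq3$.} Take a general point of the wall $t_S=-d'$, and nearby generic weights $t^\pm$ with $t^-_S<-d'<t^+_S$. The entries indexed by $S$ and by its complement form generic weights $t'$ and $t''$. Let $r',r''$ be their ranks and $d',d''$ their degrees. On $\mathcal P_{t'}\times\mathcal P_{t''}$ we have the bundles of parabolic extensions
$$E^-=\text{Ext}^1_{par}(\mathcal V'',\mathcal V'),\qquad E^+=\text{Ext}^1_{par}(\mathcal V',\mathcal V'').$$
By \cite{BH} and \cite[Section 7]{T2}, $\mathcal P_{t^+}$ is obtained from $\mathcal P_{t^-}$ by the standard flip replacing $\mathbb P(E^-)$ with $\mathbb P(E^+)$. We use the wall-crossing formula for this flip; see \cite{ST, Mo}. If $\Phi$ is a tautological expression which is unchanged by twisting the universal bundle, then
\begin{equation}\label{flip}
\int_{\mathcal P_{t^-}}\Phi-\int_{\mathcal P_{t^+}}\Phi=\res_{y=0}\int_{\mathcal P_{t'}\times\mathcal P_{t''}}\frac{\Phi(\mathcal V'e^y\oplus\mathcal V'')}{e(E^-e^y)\,e(E^+e^{-y})}.
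\end{equation}

Let $G=\mathcal Hom(\mathcal V'',\mathcal V')$. In $K$-theory, $E^-+E^+$ is the sum of $-Rpr_\star G-Rpr_\star G^\vee$ and of the line bundles $\text{Hom}(\ell_i,\ell_j)$, where $t_i>t_j$ and $S$ separates $i$ and $j$. These line bundles contribute $e_t/(e_{t'}e_{t''})$ to the denominator of \eqref{flip}. By Serre duality, the other two terms contribute
$$(-1)^{\chi(G\otimes K_C)}\prod_{i\in S,\,j\notin S}(x_i-x_j)^{2\gbar}=(-1)^{r''d'-r'd''}\,\Pi,$$
where $\Pi=\prod_{i\in S,\,j\notin S}\left((x_i-x_j)(x_j-x_i)\right)^{\gbar}$. This sign is absorbed by the signs in the definition of $\mathsf I$, because
$$(r-1)d=(r'-1)d'+(r''-1)d''+r''d'+r'd''.$$

Apply \eqref{flip} to $\Phi=\oint(e_t\alpha)(\mathcal Ve^z)\,dz$, and put $z'=z+y$ and $z''=z$. The residue along $z'=z''$ is the integral over $|z'|>|z''|$ minus the integral over $|z'|<|z''|$. We obtain
\begin{equation}\label{jump}
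\mathsf I_{t^-}(\alpha)-\mathsf I_{t^+}(\alpha)=(\mathsf I_{t'}\otimes\mathsf I_{t''})^{>}(\alpha/\Pi)-(\mathsf I_{t'}\otimes\mathsf I_{t''})^{<}(\alpha/\Pi).
\end{equation}
Here the two groups of variables range over disjoint subannuli of $U$. Those indexed by $S$ lie in the outer one for $>$ and in the inner one for $<$. On such a domain, Laurent expansion writes $\alpha/\Pi$ as a convergent sum of products of integrands of ranks $r'$ and $r''$.

The only terms of $\mathsf W_t$ which change across the wall come from concatenations of an ordering $w'$ of $S$ and an ordering $w''$ of its complement. Directly from the definition,
$$\mathsf T^{t^-}_{w'w''}-\mathsf T^{t^+}_{w'w''}=\mathsf T^{t'}_{w'}\mathsf T^{t''}_{w''}=\mathsf T^{t^+}_{w''w'}-\mathsf T^{t^-}_{w''w'}.$$
So $\mathsf W$ also satisfies \eqref{jump}. By induction, $\mathsf E_{t^-}=\mathsf E_{t^+}$.

\vskip.05in
{\it Step 2: walls for $r=2$.} We may assume that the wall is $t=(0,0)$, with $S=\{1\}$. The two weights coincide there, so, as in \cite{ST}, we add a second point $q$. Consider bundles of degree $0$ with lines $\ell_1\subset V_p$ and $\ell_2\subset V_q$. Give the flags small weights $(\eta_1,-\eta_1)$ and $(\eta_2,-\eta_2)$, with $\eta_i>0$ on $\ell_i$.

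For $\eta_1>\eta_2$ the moduli space is a $\mathbb P^1$-bundle over $\mathcal P_{t^+}$. For $\eta_1<\eta_2$ it is a $\mathbb P^1$-bundle over $\mathcal P_{t^-}$, with $p$ replaced by $q$, which does not change the integrals. Evaluate $(x_1-x_2)(x_2-x_1)\,\alpha$ with $x_i=c_1(\ell_i)+z$. On either side, its integral along the fiber is $e_{t^\pm}\alpha$.

The wall $\eta_1=\eta_2$ gives a standard flip, centered at the sums $L_1\oplus L_2$ with $\ell_i\subset L_i$. The two flags contribute $(x_1-x_2)(x_2-x_1)$ to the denominator of \eqref{flip}. Hence \eqref{jump} holds again, and $\mathsf E_{t^-}=\mathsf E_{t^+}$.

\vskip.05in
{\it Step 3: equal weights.} Suppose we cross $t_i=t_j$ at a general point lying on no wall. Then $\mathsf W_t$ does not change. The two moduli spaces are the same $\mathbb P^1$-bundle over a moduli space with partial flags, with the labels $i$ and $j$ exchanged. Both fiber integrals of $e_t\alpha$ equal $\alpha+(ij)\alpha$ times the Euler class of the partial flag directions. So $\mathsf I_t$ does not change either.

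\vskip.05in
{\it Step 4: symmetry.} We now know that $\mathsf E=\mathsf E_t$ is independent of $t$. Both $\mathsf I$ and $\mathsf W$ are compatible with relabeling the indices and satisfy \eqref{hecke}. Therefore $\mathsf E$ is invariant under $S_r$ and under $\tau_i\tau_r^{-1}=\exp(D_i)$, where
$$D_i=\frac{\partial}{\partial\mu_i}-\frac{\partial}{\partial\mu_r}=\sum_{k=1}^{r-1}(x_i^k-x_r^k)\frac{\partial}{\partial\varphi_k},\qquad i<r.$$
On $\mathbb M$, the operator $D_i$ is $x_i-x_r$ plus a locally nilpotent $\mathcal O$-linear operator. As $|x_i-x_r|<2\pi$, the operator $(\exp(D_i)-1)/D_i$ is invertible. Hence $\mathsf E$ vanishes on $D_i\mathbb M$.

The matrix $(x_i^k-x_r^k)$ has determinant $\pm\Delta$. By Cramer's rule, $\mathsf E$ vanishes on the image of $\Delta\,\partial/\partial\varphi_1$. This image is $\Delta\mathbb M$, because $\partial/\partial\varphi_1$ acts on $\mathbb M$ as $1$ plus a locally nilpotent operator. Finally, the symmetrization of any element of $\mathbb M$ lies in $\Delta\mathbb M$, since antisymmetric holomorphic functions are divisible by $\Delta$. Thus $\mathsf E=0$.\qed

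\section{Intersection numbers from small weights}\label{small}

\subsection{The intersections on the stable locus}
Let $\kappa\in\A$ have compact support. Choose a generic weight $t$ close to $(-d/r,\ldots,-d/r)$, with $t_i<-d/r$ for all $i<r$. We apply Proposition \ref{parabolic} to
$$\alpha=\frac{\kappa}{x_r}\exp\Big(\varphi_1+\frac dr\sum_ix_i\Big)=\frac{\kappa}{x_r}\exp\Big(\bar f_2+\frac{\Theta}{r}\Big).$$
Here $\Theta$ is the theta class pulled back by the determinant. The equality follows from $\bar f_2=-\frac12\int_C\sum\bar u_i^2$.

In $\mathsf I_t(\alpha)$, only the factor $1/x_r$ depends on $z$, and its contour integral is $1$. Let $\mathcal P^\Lambda_t\subset\mathcal P_t$ be the locus of determinant $\Lambda$. Tensor product gives a cover $\mathcal P_t^\Lambda\times J\to\mathcal P_t$ of degree $r^{2g}$. The normalized classes pull back from the first factor, and $\Theta$ pulls back to $r^2$ times the theta class of $J$.

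By the choice of $t$, the bundles in $\mathcal P^\Lambda_t$ are semistable, and $\mathcal P_t^\Lambda\to\overline\n$ is the full flag bundle over $\n$. The class $e_t$ has degree $r!$ on its fibers. Since $\kappa$ has compact support, we find
\begin{equation}\label{left}
\mathsf I_t(\alpha)=\frac{(-1)^{(r-1)d}}{r^{g}}\int_{\mathcal P_t^\Lambda}e_t\,\kappa\exp(\bar f_2)=(-1)^{(r-1)d}\,\frac{r!}{r^{g}}\int_\n\kappa\exp(\bar f_2).
\end{equation}

In $\mathsf W_t(\alpha)$, integrate first over the innermost variable $x_{w_r}$. The integrand has no pole inside that circle unless $w_r=r$, and in that case the integration sets $x_r=0$. For these $(r-1)!$ orderings we have $\lceil t_{w_1}+\ldots+t_{w_k}\rceil=\lceil-kd/r\rceil$ for all $k$. As $\widehat\kappa$ is symmetric, they contribute equally.

For the standard ordering, put $\mathsf X_i=\bar x_i$. Then
$$\exp\Big(\frac dr\sum_ix_i\Big)\,\mathsf T^t_w=(-1)^{r-1}\,\mathsf T.$$
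The exponential commutes with the operator $\widehat\kappa$, which involves only $\bar x$ and $\bar\mu$. The remaining contour is homologous, in the complement of the diagonals, to $|\mathsf Y_1|\gg\ldots\gg|\mathsf Y_{r-1}|$. Therefore
\begin{equation}\label{right}
\mathsf W_t(\alpha)=(-1)^{\gbar\binom r2+r-1}\,(r-1)!\ \res\left[\Delta(\mathsf X)^{-2\gbar}\,\widehat\kappa(\mathsf X,\partial)\,\mathsf T\right].
\end{equation}

Equating \eqref{left} and \eqref{right} gives \eqref{general}, and completes the proof of Theorem \ref{duality}. The class $\kappa=\eps\,\mathsf P(\bar a_2,\ldots,\bar a_r)$ has compact support and does not involve the $\zeta$'s. Hence $\widehat\kappa=\kappa$, and Theorem \ref{main} follows from \eqref{epsilon}.

\begin{remark}
The numbers \eqref{mainformula} determine all integrals $\int_\n\eps\,\alpha$, by a change of variables going back to \cite{W}. Take $\alpha=\beta\exp(\sum\lambda_k\bar f_k)$, with $\beta$ a polynomial in the $\bar a$'s and $\bar b$'s. By \eqref{taylor}, $\widehat\alpha=h(x)\exp(\sum\mu_iv_i(x))$, where $h$ is symmetric and $v$ is an $S_r$-equivariant polynomial vector field, linear in $\lambda$. The corresponding operator substitutes $\mathsf X+v(\mathsf X)$ for $\mathsf X$ and multiplies by $h$.

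For small $\lambda$, this change of variables preserves the diagonals and the residue, and multiplies $\Delta$ by a symmetric unit. Each Taylor coefficient in $\lambda$ of $\int_\n\eps\,\alpha\exp(\bar f_2)$ thus takes the form \eqref{mainformula}. In particular, by Theorem \ref{socle}, the numbers \eqref{mainformula} are not all zero when $g>c$.
\end{remark}

\subsection{Bernoulli numbers}
For $r=2$ and $d$ even, we have $\mathsf T=\sum_qB_q\mathsf Y_1^{q-1}/q!$ and $s_2(\mathsf X)=-\mathsf Y_1^2/4$. Theorem \ref{main} then reads
$$\int_\n\eps\,\exp(\bar f_2)\,\bar a_2^{\,k}=(-1)^{g+k}\,2^{\gbar-2k}\,\frac{(q-1)B_q}{q!},\qquad q=2g-4-2k,$$
and the integral is zero for $q<0$. This is the counterpart in even degree of Thaddeus' formula \cite{T1}.

\section{Vanishing of tautological classes on the stable locus}\label{vanishing}

The group $Sp=Sp(2g,\Q)$ acts on $\A$ and $\bar\T$ through the index $j$, and it fixes $\eps$. Let $H$ be its standard representation, and $\text{Prim}_l\subset\bigwedge^lH$ the primitive part. We recall the Lefschetz decomposition. If $\gamma\in\bigwedge^2H$ is the symplectic form, then $\bigwedge H$ is the direct sum of the spaces $\gamma^i\,\text{Prim}_l\cong\text{Prim}_l$ with $i+l\leq g$, and $\gamma^i\,\text{Prim}_l=0$ for $i+l>g$.

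\subsection{The top degree}
Divisibility by $\eps$ is easy to detect once $\Delta$ is inverted. The following lemma shows that in low degrees no denominator is needed.

\begin{lemma}\label{division}
Let $m\leq2g+1$. If $\kappa\in\A^m$ is divisible in $\bar\T$ by $\bar\mu_S$ for every $S\in\mathcal S$, then $\kappa\in\eps\A$.
\end{lemma}

\noindent{\bf Proof.} The $\bar\mu_S$ are pairwise non-proportional linear forms, and $\bar\T$ is free over $\Q[\bar\mu]$. So $\kappa$ is divisible by their product. Since $\eps$ is not a zero divisor, $\kappa/\eps$ is a well-defined symmetric element of $\bar\T[1/\Delta]$. By \eqref{localized}, it lies in $\A[1/\Delta^2]$.

Give $\bar x,\bar\zeta,\bar\mu$ the {\it heights} $0,1,2$. Then $\bar a_k,\bar b^j_k,\bar f_k$ have heights $0,1,2$, and $\eps$ has height $2|\mathcal S|\geq2\nu$. The classes $\kappa$ satisfying the hypothesis form an $Sp$-module graded by height. If the lemma fails, this module has an irreducible submodule $W$, of a single height $\mathsf h$, which is not contained in $\eps\A$.

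Let $q$ be the least integer such that $W$ occurs in $H^{\otimes q}$. Every monomial in an element of $W$ has at least $q$ factors $\bar b$. The degree of each generator is at least its height, and exceeds it by at least $2$ for the $\bar b$'s. Hence
\begin{equation}\label{first}
m\geq\mathsf h+2q .
\end{equation}

Let $\Bbbk$ be the function field of the hyperplane $\bar x_1=\bar x_2$, and consider the reduction
$$\A[\bar x]\to\Bbbk[\bar f]\otimes\textstyle\bigwedge(\bar b).$$
Its kernel on $\A$ is generated by $\Delta^2$. We compute the image of $\eps=\pm\prod\xi_S$ from \eqref{mu}.

If $S$ separates $1$ and $2$, only the triple pole of $\bar\mu_S$ survives. Then $\xi_S$ maps to a nonzero scalar times $\Gamma(\bar x_1)$. Otherwise $\bar\mu_S=\pm\bar\mu_{S'}$ for a nonempty $S'\subset\{3,\ldots,r\}$. Then $\xi_S$ maps to a nonzero multiple of $\sum_{i\in S'}\mathsf F(\bar x_i)/\mathsf A'(\bar x_i)$, plus terms in the $\bar b$'s alone. This linear form in the $\bar f$'s is nonzero, because $\mathsf F$ is the general polynomial of degree at most $r-2$. So the image of $\xi_S$ is not a zero divisor. Altogether, $\eps$ maps to $\Gamma(\bar x_1)^\nu$ times an element which is not a zero divisor.

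Let $e\geq1$ be minimal such that $\Delta^{2e}W/\eps\subset\A$. The reduction of this module is a copy of $W$, of height at most $\mathsf h-2\nu$. It is killed by the image of $\eps$, and therefore by $\Gamma(\bar x_1)^\nu$.

We may replace the generators $\bar b_r^j$ by $\psi^j=\mathsf B^j(\bar x_1)$. Then $\Gamma(\bar x_1)$ is the symplectic form in the $\psi$'s. By the Lefschetz decomposition, $W$ occurs in some
$$\Gamma(\bar x_1)^i\,\text{Prim}_l(\psi)\otimes\textstyle\bigwedge^p(\bar b_2,\ldots,\bar b_{r-1})$$
with
$$i+l>g-\nu,\qquad 2i+l+p\leq\mathsf h-2\nu.$$
As $H$ is self-dual, $\text{Prim}_l$ then occurs in $W\otimes H^{\otimes p}$, which forces $l\leq p+q$. Combining these inequalities with \eqref{first}, we get
$$m\geq2\nu+2i+l+p+2q\geq2\nu+2(i+l)\geq2g+2,$$
a contradiction.\qed\\

\noindent{\bf Proof of Theorem \ref{socle}.} By \cite{AB}, the Harder--Narasimhan stratum with ranks $r_i$ and degrees $d_i$ has codimension $\sum_{i<j}(r_ir_j\gbar+r_jd_i-r_id_j)$. For an unstable stratum this is at least $g$. The same formula holds after fixing the determinant, and applies to each of the two bundles on $\mathfrak L_k$. So in degrees $m<2g$ the restrictions
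$$\A^m\to H^m(\Nss),\qquad H^m(\mathfrak L_k)\to H^m(\mathfrak L_k^{ss})$$
are injective, and the first is bijective.

By Theorem \ref{duality}(i) and Lemma \ref{levi}, $K^m$ consists of the elements of $\A^m$ divisible by all $\bar\mu_S$, $S\in\mathcal S$. By Lemma \ref{division}, this is $\eps\A^{m-2c}\cong\A^{m-2c}$. Statements (i) and (ii) now follow from Theorem \ref{duality}(ii). For (iii), observe that multiplication by $\eps$ factors through $R^\star$, so it identifies $R^k$ with $K^{k+2c}$ for $k<2(g-c)$.\qed

\subsection{Poincar\'e duality}
We finish with the two parts of Theorem \ref{gorenstein}.\\

\noindent{\bf Proof of (i).} We may take $\Lambda$ trivial, and we drop the subscript $2$. By \eqref{ranktwo} and the Lefschetz decomposition, $\A/(\eps)$ is spanned by the elements
$$P(\bar b)\,\bar a^i\bar f^j,\qquad P\in\text{Prim}_l,\quad 0\leq l\leq g.$$
The stack $\mathfrak L_1=\mathfrak L_1^{ss}$ has cohomology $H^\star(J)[x]$. On it we have $\bar a=-x^2$, $\bar b^j=-2x\zeta^j$ and $\bar f=2\theta$. The element above therefore restricts to a nonzero multiple of $x^{l+2i}P(\zeta)\,\theta^j$. As $P$ runs over a basis, these restrictions are linearly independent for $j\leq g-l$, and they vanish for $j>g-l$. By Theorem \ref{duality}(i), $K^\star$ is generated by $\eps$ and the classes $P(\bar b)\,\bar f^{g-l+1}$.

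We show that these last classes are multiples of $\eps$ on $\Nss$, using Mumford's method for producing relations. Let $\mathcal L$ be the normalized Poincar\'e bundle of degree $-1$. By semistability, $E=-Rpr_\star(\mathcal V\otimes\mathcal L)$ is the class of a vector bundle of rank $2g$ on $\Nss\times J$. Hence the element
$$\rho(P)=\int_JP(\zeta)\,c_{2g+1}(E)\ \in\ \A^{2g+2+l}$$
vanishes on $\Nss$.

By Grothendieck--Riemann--Roch, $\rho$ is $Sp$-equivariant. So $\rho(P)$ is $P(\bar b)$ times a polynomial in $\bar a,\bar f,\gamma$ which depends only on $l$. Since $\rho(P)$ vanishes on $\mathfrak L_1$, the linear independence above gives
$$\rho(P)\equiv\lambda_l\,P(\bar b)\,\bar f^{g-l+1}\mod\eps$$
for some $\lambda_l\in\Q$.

To find $\lambda_l$, we work modulo the ideal $(\bar a,\gamma)$. It contains $\eps$, but contains no nonzero $P(\bar b)\bar f^{j}$. Modulo this ideal, $\text{ch}(\mathcal V)\equiv2-\sum\bar b^j\delta_j-\bar f\omega$. Grothendieck--Riemann--Roch then gives
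$$c(E)\equiv\exp\Big(\bar f+2\theta+\sum_{j\leq g}(\bar b^j\zeta^{j+g}-\bar b^{j+g}\zeta^j)\Big).$$
Take $P=\zeta^1\cdots\zeta^l$, and integrate over one pair $\zeta^j,\zeta^{j+g}$ at a time. Each $j\leq l$ contributes $\pm\bar b^j$. Each $j>l$ contributes $2\pm\bar b^j\bar b^{j+g}$, with a sign independent of $j$. Thus
$$\int_JP(\zeta)\,c(E)\equiv\pm2^{g-l}\,\bar b^1\cdots\bar b^l\exp(\bar f\pm\gamma/2)\equiv\pm2^{g-l}\,P(\bar b)\exp(\bar f).$$
It follows that $\lambda_l=\pm2^{g-l}/(g-l+1)!\neq0$, so $K^\star$ is generated by $\eps$.

By Theorem \ref{duality}(ii), the form $(\alpha,\beta)\mapsto\int_\n\eps\,\alpha\beta$ on $R^\star$ is then nondegenerate. Since $n-c=3g-6$, this proves (i).\qed\\

\noindent{\bf Proof of (ii).} By the theorem of Narasimhan and Seshadri \cite{NS}, $\n$ is the space of conjugacy classes of irreducible tuples $(A_j,B_j)\in SU(r)^{2g}$ satisfying
$$\prod_j[A_j,B_j]=\exp(2\pi\sqrt{-1}\,d/r).$$
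We take the basis $\delta_j$ dual to the corresponding loops. The mapping class group acts on this space, and it acts on the tautological classes through $Sp(2g,\Z)$. By Zariski density, $R^\star$ is a quotient of $\A$ as an $Sp$-module.

Fix an irreducible solution in genus $2$ on the last two handles, and set $B_j=1$ for $j\leq g-2$. Letting $A_1,\ldots,A_{g-2}$ vary gives a map $SU(r)^{g-2}\to\n$. Over the $j^{\text{th}}$ loop, the universal projective bundle is obtained by clutching with $A_j$. So, for $j\leq g-2$, the class $\bar b_k^j$ pulls back to a primitive generator of degree $2k-1$ in the cohomology of the $j^{\text{th}}$ factor. Consequently
$$\beta=\prod_{j=1}^{g-2}\prod_{k=2}^r\bar b_k^j$$
is nonzero in $R^\star$. Its degree is $(g-2)(r^2-1)$.

Suppose that $R^\star$ is Gorenstein with top degree $2n-m$. Then $\alpha\beta$ spans the top piece for some monomial $\alpha$. That piece is one-dimensional, so $\alpha\beta$ is fixed by the diagonal torus of $Sp$. This forces $\alpha$ to contain every $\bar b_k^{j+g}$ with $j\leq g-2$. Hence $2n-m\geq2(g-2)(r^2-1)$, that is,
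$$m\leq2(r^2-1).$$

On the other hand, $K^m\neq0$ by Theorem \ref{duality}(ii), so $m\geq2\min(c,g)$ by Theorem \ref{socle}. We have $g\geq r^2$ by assumption. Since $\nu\geq1$ and $r\geq3$, we also have $c\geq\frac32r(r-1)>r^2-1$. This is a contradiction.\qed

\end{document}
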